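\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\h}{H^1(\bbr^3)}
\newcommand{\ve}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Plb}{(\mathcal{P}_{\lambda,\beta})}

\begin{document}

\title{\Large\bf A direct method for two-component Bose-Einstein condensates with steep potential wells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} This paper concerns the system
\begin{equation*}
\left\{\aligned&\Delta u-(\lambda a(x)+a_0(x))u+\mu_1u^3+\beta v^2u=0\quad&\text{in }\bbr^3,\\
&\Delta v-(\lambda b(x)+b_0(x))v+\mu_2v^3+\beta u^2v=0\quad&\text{in }\bbr^3,\endaligned\right.
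\end{equation*}
with repulsive coupling $\beta<0$ and potentials $a,b\geq0$ that vanish on disjoint wells. For large $\lambda$, Wu, Wu and Zou obtained a ground state, multi-bump solutions, their concentration as $\lambda\to+\infty$, and the phase separation of the ground state as $\beta\to-\infty$. We give one short proof of all these results. Each solution is found as a point of least norm in an explicit weakly compact set, without penalization, Palais-Smale sequences, minimax values or deformation flows. The proof also shows that the depth $\lambda$ needed for multi-bump solutions does not depend on $\beta$.

\vspace{4mm}\noindent{\bf Keywords:} Steep potential well; Multi-bump solution; Ground state; Phase separation; Nehari constraint.

\vspace{4mm}\noindent{\bf AMS} Subject Classification 2020: 35J50; 35J47; 35B40; 35B25.

\section{Introduction}
Our subject is the coupled Schr\"odinger system
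\begin{equation*}
\left\{\aligned&\Delta u-(\lambda a(x)+a_0(x))u+\mu_1u^3+\beta v^2u=0\quad&\text{in }\bbr^3,\\
&\Delta v-(\lambda b(x)+b_0(x))v+\mu_2v^3+\beta u^2v=0\quad&\text{in }\bbr^3,\\
&u,v\in\h,\quad u,v>0,\endaligned\right.\tag*{$\Plb$}
\end{equation*}
with $\lambda,\mu_1,\mu_2>0$ and $\beta<0$. The hypotheses are those of Wu, Wu and Zou \cite{WWZ}:
\begin{enumerate}
\item[$(D_1)$] The functions $a$ and $b$ are continuous and nonnegative.
\item[$(D_2)$] The sets $\{a<a_\infty\}$ and $\{b<b_\infty\}$ have finite measure for some $a_\infty,b_\infty>0$.
\item[$(D_3)$] The zero sets $a^{-1}(0)$ and $b^{-1}(0)$ are disjoint. They are the closures of their interiors $\Omega_a$ and $\Omega_b$, which are nonempty, bounded and smooth.
\item[$(D_4)$] The functions $a_0$ and $b_0$ are continuous. Outside some ball, their negative parts satisfy $a_0^-\leq d_a(1+a)$ and $b_0^-\leq d_b(1+b)$ with constants $d_a,d_b>0$.
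\item[$(D_5)$] The first Dirichlet eigenvalues of $-\Delta+a_0$ on $\Omega_a$ and of $-\Delta+b_0$ on $\Omega_b$ are positive.
\end{enumerate}

The system describes two condensates that repel each other and are held in separate traps whose depth is measured by $\lambda$. Traps of this kind go back to Bartsch and Wang \cite{BW95}. For a single equation, Ding and Tanaka \cite{DT03} found positive solutions that concentrate on any prescribed components of the well; see \cite{ST09} for sign-changing ones. They combined the penalization of del Pino and Felmer \cite{DF96} with a minimax and deformation scheme in the spirit of S\'er\'e \cite{S92}. This method was carried over to $\Plb$ in \cite{WWZ}. Later work includes \cite{ANY}, which avoids the penalization for a Choquard equation, and \cite{LT25}, which treats systems with critical exponent.

Our purpose is to prove the three theorems of \cite{WWZ} by the direct method. To state them, we introduce the energy
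\begin{align*}
J_{\lambda,\beta}(u,v)={}&\frac12\int|\nabla u|^2+(\lambda a+a_0)u^2+|\nabla v|^2+(\lambda b+b_0)v^2\\
&-\frac14\int\mu_1u^4+\mu_2v^4+2\beta u^2v^2.
\end{align*}
A solution of $\Plb$ is a {\em ground state} if its energy is least among all solutions of the two equations, of any sign, with $u\neq0$ and $v\neq0$. If $\omega$ is a union of components of $\Omega_a$, let
\begin{equation*}
I_\omega(u)=\frac12\int_\omega|\nabla u|^2+a_0u^2-\frac{\mu_1}4\int_\omega u^4,\qquad u\in H_0^1(\omega).
\end{equation*}
For $\omega\subset\Omega_b$ we use $b_0$ and $\mu_2$ instead. The lowest value of $I_\omega$ at a nonzero critical point is denoted by $m(\omega)$, and the critical points at that level are called {\em least energy critical points}. Functions in $H_0^1(\omega)$ are always extended by zero.

\begin{theorem}\label{thmG}
Under $(D_1)$-$(D_5)$ there is $\Lambda_*>0$ such that $\Plb$ has a ground state $(u,v)=(u_{\lambda,\beta},v_{\lambda,\beta})$ whenever $\lambda\geq\Lambda_*$ and $\beta<0$. As $\lambda\to+\infty$, uniformly in $\beta<0$,
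\begin{enumerate}
\item[$(1)$] $\int_{\bbr^3\setminus\Omega_a}|\nabla u|^2+u^2\to0$ and $\int_{\bbr^3\setminus\Omega_b}|\nabla v|^2+v^2\to0$;
\item[$(2)$] $\int_{\Omega_a}|\nabla u|^2+a_0u^2\to4m(\Omega_a)$ and $\int_{\Omega_b}|\nabla v|^2+b_0v^2\to4m(\Omega_b)$.
\end{enumerate}
Moreover, for any sequences $\lambda_n\to+\infty$ and $\beta_n<0$,
\begin{enumerate}
\item[$(3)$] a subsequence of the corresponding ground states converges in $\h\times\h$ to some $(u_0,v_0)\in H_0^1(\Omega_a)\times H_0^1(\Omega_b)$, where $u_0$ and $v_0$ are least energy critical points of $I_{\Omega_a}$ and $I_{\Omega_b}$.
\end{enumerate}
\end{theorem}

For the multi-bump solutions we name the components of the wells.
\begin{enumerate}
\item[$(D_3')$] In addition to $(D_3)$, $\Omega_a=\bigcup_{i=1}^{n_a}\Omega_{a,i}$ and $\Omega_b=\bigcup_{j=1}^{n_b}\Omega_{b,j}$, where the $\Omega_{a,i}$ and $\Omega_{b,j}$ are smooth domains with pairwise disjoint closures.
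\end{enumerate}
Then $(D_5)$ says that the first eigenvalue is positive on each component, which is condition $(D_5')$ of \cite{WWZ}.

\begin{theorem}\label{thmM}
Under $(D_1)$-$(D_5)$ and $(D_3')$ there is $\Lambda^*>0$, independent of $\beta$, with the following property. Take nonempty sets $J_a\subset\{1,\dots,n_a\}$ and $J_b\subset\{1,\dots,n_b\}$, and put $A=\bigcup_{i\in J_a}\Omega_{a,i}$ and $B=\bigcup_{j\in J_b}\Omega_{b,j}$. For $\lambda\geq\Lambda^*$ and $\beta<0$, the system $\Plb$ has a solution $(u,v)=(u^{J_a}_{\lambda,\beta},v^{J_b}_{\lambda,\beta})$ such that, as $\lambda\to+\infty$ and uniformly in $\beta<0$,
\begin{enumerate}
\item[$(1)$] $\int_{\bbr^3\setminus A}|\nabla u|^2+u^2\to0$ and $\int_{\bbr^3\setminus B}|\nabla v|^2+v^2\to0$;
\item[$(2)$] $\int_{\Omega_{a,i}}|\nabla u|^2+a_0u^2\to4m(\Omega_{a,i})$ and $\int_{\Omega_{b,j}}|\nabla v|^2+b_0v^2\to4m(\Omega_{b,j})$ for $i\in J_a$ and $j\in J_b$.
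\end{enumerate}
Moreover, for any sequences $\lambda_n\to+\infty$ and $\beta_n<0$,
\begin{enumerate}
\item[$(3)$] a subsequence of the corresponding solutions converges in $\h\times\h$ to some $(u_0,v_0)\in H_0^1(A)\times H_0^1(B)$, where $u_0|_{\Omega_{a,i}}$ and $v_0|_{\Omega_{b,j}}$ are least energy critical points of $I_{\Omega_{a,i}}$ and $I_{\Omega_{b,j}}$ for $i\in J_a$ and $j\in J_b$.
\end{enumerate}
\end{theorem}

By $(1)$ and $(2)$, different choices of $(J_a,J_b)$ give different solutions once $\lambda$ is large.

\begin{corollary}
In the setting of Theorem~\ref{thmM}, $\Plb$ has at least $(2^{n_a}-1)(2^{n_b}-1)$ solutions for all $\lambda$ above a threshold that is independent of $\beta<0$.
\end{corollary}

The last theorem describes the limit of strong repulsion.

\begin{theorem}\label{thmS}
Assume $(D_1)$-$(D_5)$ and fix $\lambda\geq\Lambda_*$. The ground states satisfy $\beta\int u_{\lambda,\beta}^2v_{\lambda,\beta}^2\to0$ as $\beta\to-\infty$. For every sequence $\beta_n\to-\infty$ there are nonzero $u,v\geq0$ such that
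\begin{enumerate}
\item[$(1)$] a subsequence of $(u_{\lambda,\beta_n},v_{\lambda,\beta_n})$ converges to $(u,v)$ in $\h\times\h$;
\item[$(2)$] $u$ and $v$ are locally Lipschitz continuous;
\item[$(3)$] the open sets $U=\{u>0\}$ and $V=\{v>0\}$ are connected, and $U=\bbr^3\setminus\overline V$;
\item[$(4)$] $u$ and $v$ are least energy solutions of
\begin{align}
-\Delta u+(\lambda a+a_0)u&=\mu_1u^3,\qquad u\in H_0^1(U),\label{limu}\\
-\Delta v+(\lambda b+b_0)v&=\mu_2v^3,\qquad v\in H_0^1(V).\label{limv}
\end{align}
\end{enumerate}
\end{theorem}

\begin{remark}
These statements contain Theorems~1.1-1.3 of \cite{WWZ}, up to two misprints in Theorem~1.3 of the arXiv version. There, equation \eqref{limv} carries the coefficients of \eqref{limu}, and the interaction integral carries the factor $\beta^2$ instead of $\beta$. With $\beta^2$ the assertion is false, as we show in Remark~\ref{rembeta}. The uniformity in Theorem~\ref{thmM} is an improvement: the threshold in \cite{WWZ} tends to infinity as $\beta\to-\infty$ (see Remark~1.5 there).
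\end{remark}

The idea is as follows. Write $z=(u,v)$ and $J=J_{\lambda,\beta}$. A partition of unity splits the Nehari functional $J'(z)z$ into pieces $g_1,\dots,g_k$, one for each selected well, so that $4J=\|\cdot\|_\lambda^2+\sum g_i$ for a Hilbert norm $\|\cdot\|_\lambda$. We minimize this {\em norm} under the {\em inequalities} $g_i\leq0$ and bounds on the $L^4$ mass in the wells. The minimum is attained by weak compactness. For large $\lambda$ there is only just enough norm to put one least energy bump in each selected well. This gives the concentration, and it then forces all Lagrange multipliers to equal $1$, which means that $J'=0$. This argument, contained in Section~3, replaces both the Nehari analysis of \cite[Section~3]{WWZ} and the truncation, Palais-Smale condition, Moser iteration, degree, linking and flow of \cite[Section~4]{WWZ}.

Several ingredients come from earlier work. The closest in method are the papers of Ramos and Tavares \cite{RT08} and Noris and Verzini \cite{NV13}, which obtain solutions with several bumps by minimizing the energy under localized Nehari equalities. The latter treats competitive systems on dumbbell domains, by means of Ekeland's principle and the Palais-Smale condition. Nehari sets defined by inequalities appear as an auxiliary tool in \cite{ST16}, and Lemma~\ref{lemwell} is a form of the usual steep well estimates \cite{BW95,DT03,WWZ}. What we add is the combination described above, in which the direct method applies on all of $\bbr^3$ and uniformly in $\beta$. For Theorem~\ref{thmS} we show that $u-v$ solves a scalar equation, as in \cite{CTV02,CZ15,CP18}, using a perturbation argument known from the theory of nodal solutions \cite{CCN97,LWW04}. The uniform Lipschitz estimates of \cite{SZ15}, on which \cite{WWZ} relies, are then not needed.

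Integrals without a domain are over $\bbr^3$, $\|\cdot\|_p$ is the $L^p$ norm, $1_\omega$ is the indicator function of $\omega$, and $w^\pm=\max\{\pm w,0\}$. Constants $c,C>0$ do not depend on $\lambda$ or $\beta$.

\section{The variational setting}
Let $E_a=\{u\in\h\mid\int(a+a_0^+)u^2<\infty\}$ with its natural Hilbert structure; $C_c^\infty(\bbr^3)$ is dense in it. Everything said about $a,a_0,\mu_1$ has a counterpart for $b,b_0,\mu_2$, and we choose constants that serve for both. By $(D_4)$ there is $d>0$ with $a_0^-\leq d(1+a)$ on all of $\bbr^3$. Hence the quadratic form
\begin{equation*}
Q_\lambda(u)=\int|\nabla u|^2+(\lambda a+a_0)u^2
\end{equation*}
is continuous on $E_a$, and for $\lambda\geq2d$
\begin{equation}\label{garding}
\|u\|_{H^1}^2+\int\Big(\frac\lambda2a+a_0^+\Big)u^2\leq Q_\lambda(u)+(d+1)\|u\|_2^2.
\end{equation}
On $H_0^1(\Omega_a)$ we have $Q_\lambda=Q_0$.

\begin{lemma}\label{lemwell}
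There are $\Lambda_0\geq2d$ and numbers $\ve_\lambda\to0$ $(\lambda\to+\infty)$ with the following properties.
\begin{enumerate}
\item[$(1)$] For $\lambda\geq\Lambda_0$, $\|u\|_{a,\lambda}=Q_\lambda(u)^{1/2}$ is an equivalent norm on $E_a$, and
\begin{equation}\label{tail}
\|u\|_{H^1}\leq C\|u\|_{a,\lambda},\qquad\mu_1\int_{\bbr^3\setminus\Omega_a}u^4\leq\ve_\lambda\|u\|_{a,\lambda}^4.
\end{equation}
\item[$(2)$] Suppose that $\lambda_n\to+\infty$ and that $Q_{\lambda_n}(u_n)$ and $\|u_n\|_2$ are bounded above. Then a subsequence of $u_n$ converges in $L^2\cap L^4$ to some $u\in H_0^1(\Omega_a)$, and
\begin{equation}\label{split}
Q_{\lambda_n}(u_n)=Q_0(u)+Q_{\lambda_n}(u_n-u)+o(1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We have $a>0$ almost everywhere outside $\Omega_a$. By the H\"older and Sobolev inequalities and \eqref{garding},
\begin{equation}\label{tail2}
\begin{aligned}
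\int_{\bbr^3\setminus\Omega_a}u^2&\leq|\{0<a<\lambda^{-1/2}\}|^{2/3}\|u\|_6^2+\lambda^{1/2}\int au^2\\
&\leq\delta_\lambda\big(Q_\lambda(u)+(d+1)\|u\|_2^2\big).
\end{aligned}
\end{equation}
Here $\delta_\lambda\to0$, because the sets $\{0<a<\lambda^{-1/2}\}$ decrease to the empty set and eventually have finite measure.

In $(2)$, the sequence is bounded in $\h$ by \eqref{garding}, so we may assume that $u_n\rightharpoonup u$ there. Rellich's theorem on $\Omega_a$ and \eqref{tail2} show that $u_n\to u$ in $L^2$, hence in $L^4$, and that $u=0$ outside $\Omega_a$. As $\Omega_a$ is smooth, $u\in H_0^1(\Omega_a)$. Since $au=0$, the cross term in the expansion of $Q_{\lambda_n}(u+(u_n-u))$ is $2\int_{\Omega_a}\nabla u\cdot\nabla(u_n-u)+a_0u(u_n-u)$, which tends to $0$. This proves \eqref{split}.

Next, $Q_\lambda(u)\geq c\|u\|_2^2$ for all large $\lambda$. Otherwise $(2)$ applies to a sequence with $\|u_n\|_2=1$ and $Q_{\lambda_n}(u_n)\leq1/n$. Since $Q_{\lambda_n}(u_n-u)\geq o(1)$ by \eqref{garding}, we get $Q_0(u)\leq0$ and $\|u\|_2=1$, against $(D_5)$. Now \eqref{garding} gives the equivalence of norms and the first half of \eqref{tail}. The second half follows from \eqref{tail2} and $\int_{\bbr^3\setminus\Omega_a}u^4\leq\|u\|_{L^2(\bbr^3\setminus\Omega_a)}\|u\|_6^3$.
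\end{proof}

From now on $\lambda\geq\Lambda_0$. For $z=(u,v)\in E=E_a\times E_b$ put
\begin{equation*}
\|z\|_\lambda^2=\|u\|_{a,\lambda}^2+\|v\|_{b,\lambda}^2,\qquad F(z)=\mu_1\|u\|_4^4+\mu_2\|v\|_4^4.
\end{equation*}
Then $J_{\lambda,\beta}(z)=\frac12\|z\|_\lambda^2-\frac14F(z)+\frac{|\beta|}2\int u^2v^2$ is smooth on $E$. By \eqref{garding}, the other pairs in $\h\times\h$ have energy $+\infty$. So the critical points in $E$ are exactly the finite energy solutions of the two equations. By \eqref{tail} we can fix $\kappa>0$ such that
\begin{equation}\label{kappa}
2\kappa F(z)\leq\|z\|_\lambda^4\qquad\text{for all }z\in E\text{ and }\lambda\geq\Lambda_0.
\end{equation}
On $E_0=H_0^1(\Omega_a)\times H_0^1(\Omega_b)$ the norm does not depend on $\lambda$, and we write it as $\|\cdot\|_0$.

We record two standard facts. First, the quotient $Q_0(w)^2/(\mu_1\|w\|_4^4)$ attains its minimum on $H_0^1(\omega)\setminus\{0\}$ by Rellich's theorem. A minimizer normalized by $Q_0(w)=\mu_1\|w\|_4^4$ is a critical point of $I_\omega$, and at every nonzero critical point the quotient equals $4I_\omega$. So the minimum is $4m(\omega)$, and we obtain:
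\begin{enumerate}
\item[$(S)$] If $0\neq w\in H_0^1(\omega)$ and $Q_0(w)\leq\mu_1\|w\|_4^4$, then $Q_0(w)\geq4m(\omega)$. In case of equality, $w$ is a least energy critical point of $I_\omega$.
\end{enumerate}
The second fact collects linear elliptic regularity, the strong maximum principle \cite[Chapters~8 and~9]{GT} and unique continuation \cite[Theorem~XIII.63]{RS}.
\begin{enumerate}
\item[$(R)$] If $w\in\h$ and $\Delta w\in L^2_{loc}$, then $w\in H^2_{loc}\subset C(\bbr^3)$. Suppose also that $-\Delta w=qw$ with $q\in L^\infty_{loc}$ and $w\not\equiv0$. Then $w\in C^1$, and $w>0$ on every open ball on which $w\geq0$.
\end{enumerate}

\section{Construction of critical points}
We select wells $\omega_1,\dots,\omega_l\subset\Omega_a$ and $\omega_{l+1},\dots,\omega_k\subset\Omega_b$ in one of two ways:
\begin{enumerate}
\item[$(G)$] $l=1$, $k=2$, $\omega_1=\Omega_a$ and $\omega_2=\Omega_b$;
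\item[$(M)$] under $(D_3')$, they are the sets $\Omega_{a,i}$ $(i\in J_a)$ and $\Omega_{b,j}$ $(j\in J_b)$.
\end{enumerate}
The two cases are treated together. Let $\omega_0$ be the remaining part of $\Omega_a\cup\Omega_b$, possibly empty. Put $m_i=m(\omega_i)$ for $1\leq i\leq k$ and $M=m_1+\dots+m_k$, and fix $\Lambda_1\geq\Lambda_0$ such that
\begin{equation}\label{small}
24M\ve_\lambda\leq1\qquad\text{for }\lambda\geq\Lambda_1.
\end{equation}
For $z=(u,v)$ and $0\leq i\leq k$, let $z^i=(u1_{\omega_i\cap\Omega_a},v1_{\omega_i\cap\Omega_b})\in L^4\times L^4$. If $z\in E_0$, then $z=z^0+\dots+z^k$ is an orthogonal decomposition in $E_0$.

\subsection{The constraint set}
Choose smooth functions $\chi_1,\dots,\chi_l\geq0$ with compactly supported gradients such that $\chi_1^2+\dots+\chi_l^2=1$ on $\bbr^3$, $\chi_i=1$ on $\omega_i$, and $\chi_1=1$ on $\omega_0\cap\Omega_a$. If $l=1$, take $\chi_1\equiv1$. Otherwise take $\chi_i=\sin\psi_i$ for $i\geq2$ and $\chi_1=\cos(\psi_2+\dots+\psi_l)$, where the $\psi_i\in C_c^\infty(\bbr^3,[0,\frac\pi2])$ have disjoint supports and $\psi_i=\frac\pi21_{\omega_i}$ on $\Omega_a$. On each component of $\Omega_a$, every $\chi_i$ is then identically $0$ or $1$. Choose $\chi_{l+1},\dots,\chi_k$ in the same way for $\Omega_b$, and define
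\begin{equation*}
P_iz=\begin{cases}(\chi_iu,0),&1\leq i\leq l,\\(0,\chi_iv),&l<i\leq k,\end{cases}\qquad\quad g_i(z)=J_{\lambda,\beta}'(z)[P_i^2z].
\end{equation*}
Since $\sum_iP_i^2$ is the identity,
\begin{equation}\label{sum}
\sum_{i=1}^kg_i(z)=\|z\|_\lambda^2-F(z)+2|\beta|\int u^2v^2=4J_{\lambda,\beta}(z)-\|z\|_\lambda^2.
\end{equation}
The IMS localization identity $\nabla u\cdot\nabla(\chi^2u)=|\nabla(\chi u)|^2-|\nabla\chi|^2u^2$ gives, for $i\leq l$,
\begin{equation}\label{gi}
g_i(z)=\|\chi_iu\|_{a,\lambda}^2-\int|\nabla\chi_i|^2u^2-\mu_1\int\chi_i^2u^4+|\beta|\int\chi_i^2u^2v^2.
\end{equation}
The case $i>l$ is symmetric and will not be written out. The same identity gives $\sum_{i\leq l}\|\chi_iu\|_{a,\lambda}^2=\|u\|_{a,\lambda}^2+\sum_{i\leq l}\int|\nabla\chi_i|^2u^2$, whence
\begin{equation}\label{Pi}
\|P_iz\|_\lambda\leq C\|z\|_\lambda.
\end{equation}
We shall minimize the norm on the set
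\begin{equation*}
\K_{\lambda,\beta}=\big\{z\in E\ \big|\ \|z\|_\lambda^2\leq4M,\ \ g_i(z)\leq0,\ \ F(z^0)\leq\kappa\leq F(z^i)\ \ (1\leq i\leq k)\big\}.
\end{equation*}

\begin{lemma}\label{lemcompact}
For $\lambda\geq\Lambda_1$ and $\beta<0$, the set $\K_{\lambda,\beta}$ is nonempty and weakly sequentially compact.
\end{lemma}

\begin{proof}
Let $z\in E_0$ have $z^0=0$ and consist of a least energy critical point on each of $\omega_1,\dots,\omega_k$. Then $\|z^i\|_0^2=F(z^i)=4m_i$, so \eqref{kappa} gives
\begin{equation}\label{gap}
4m_i\geq2\kappa.
\end{equation}
As the wells are disjoint, $g_i(z)=0$ and $\|z\|_\lambda^2=4M$. Thus $z\in\K_{\lambda,\beta}$.

The maps $z\mapsto F(z^i)$ are weakly sequentially continuous by Rellich's theorem. It remains to see that $g_i$ is weakly sequentially lower semicontinuous on the ball $\|z\|_\lambda^2\leq4M$. In \eqref{gi}, Rellich's theorem handles $\int|\nabla\chi_i|^2u^2$ and $\int_{\Omega_a}\chi_i^2u^4$, and Fatou's lemma handles the coupling term. What is left is the continuous functional
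\begin{equation*}
h(u)=\|\chi_iu\|_{a,\lambda}^2-\mu_1\int_{\bbr^3\setminus\Omega_a}\chi_i^2u^4.
\end{equation*}
By the Cauchy-Schwarz inequality, \eqref{tail} and \eqref{small}, on the ball we have
\begin{align*}
\tfrac12h''(u)[\varphi,\varphi]&=\|\chi_i\varphi\|_{a,\lambda}^2-6\mu_1\int_{\bbr^3\setminus\Omega_a}u^2(\chi_i\varphi)^2\\
&\geq\big(1-6\ve_\lambda\|u\|_{a,\lambda}^2\big)\|\chi_i\varphi\|_{a,\lambda}^2\geq0.
\end{align*}
So $h$ is convex there, and hence weakly lower semicontinuous.
\end{proof}

The next lemma shows that the whole set $\K_{\lambda,\beta}$ concentrates as $\lambda\to+\infty$. Functionals evaluated at $z_n$ are taken with the parameters $(\lambda_n,\beta_n)$.

\begin{lemma}\label{lemconc}
Let $\lambda_n\to+\infty$, $\beta_n<0$ and $z_n=(u_n,v_n)\in\K_{\lambda_n,\beta_n}$. Along a subsequence the following hold for $1\leq i,j\leq k$.
\begin{enumerate}
\item[$(1)$] $\|z_n-z\|_{\lambda_n}\to0$ for some $z\in E_0$ such that $z^0=0$ and the nonzero component of $z^i$ is a least energy critical point of $I_{\omega_i}$.
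\item[$(2)$] $g_i(z_n)\to0$ and $g_i'(z_n)[P_j^2z_n]\to-8m_i\delta_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$ By Lemma~\ref{lemwell} we may assume that $z_n\to z\in E_0$ in $L^2\cap L^4$ and
\begin{equation}\label{budget}
4M\geq\|z_n\|_{\lambda_n}^2=\sum_{i=0}^k\|z^i\|_0^2+\|z_n-z\|_{\lambda_n}^2+o(1).
\end{equation}
In particular, $F(z^0)\leq\kappa\leq F(z^i)$ for $i\geq1$. By \eqref{Pi} the same lemma applies to $P_iz_n$ and gives $\|P_iz\|_0\leq\liminf\|P_iz_n\|_{\lambda_n}$. Now drop the coupling term from \eqref{gi} and pass to the limit in $g_i(z_n)\leq0$. Since $\chi_i$ is $0$ or $1$ on each component of the corresponding well, we get
\begin{equation*}
\|P_iz\|_0^2\leq F(P_iz).
\end{equation*}
Here $P_iz=z^i+P_iz^0$, and the two summands have disjoint supports. As $F(P_iz^0)\leq\kappa$, \eqref{kappa} gives $F(P_iz^0)\leq\|P_iz^0\|_0^2$. Therefore $\|z^i\|_0^2\leq F(z^i)$, and $(S)$ yields $\|z^i\|_0^2\geq4m_i$. Comparing with \eqref{budget}, we find that $z^0=0$, $\|z_n-z\|_{\lambda_n}\to0$ and $\|z^i\|_0^2=4m_i$. The equality case of $(S)$ completes $(1)$.

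$(2)$ By $(1)$, both $\|z_n\|_{\lambda_n}^2$ and $F(z_n)$ tend to $4M$. So \eqref{sum} reads
\begin{equation*}
0\geq\sum_ig_i(z_n)=2|\beta_n|\int u_n^2v_n^2+o(1).
\end{equation*}
Thus $|\beta_n|\int u_n^2v_n^2\to0$, and each of the nonpositive numbers $g_i(z_n)$ tends to $0$. Write $P_j^2(u,v)=(\phi u,\psi v)$, where $0\leq\phi,\psi\leq1$. For $i\leq l$, \eqref{gi} gives
\begin{align*}
g_i'(z_n)[P_j^2z_n]={}&2\langle P_iz_n,P_iP_j^2z_n\rangle_{\lambda_n}-4\mu_1\int\chi_i^2\phi u_n^4\\
&-2\int|\nabla\chi_i|^2\phi u_n^2+2|\beta_n|\int\chi_i^2(\phi+\psi)u_n^2v_n^2.
\end{align*}
The second line tends to $0$. We have $P_iz=z^i$ and $P_iP_j^2z=\delta_{ij}z^i$, so by $(1)$ and \eqref{Pi} the first line tends to $\delta_{ij}(2\|z^i\|_0^2-4F(z^i))=-8m_i\delta_{ij}$.
\end{proof}

\subsection{Points of least norm}

\begin{proposition}\label{prop}
There is $\Lambda_2\geq\Lambda_1$ such that, for all $\lambda\geq\Lambda_2$ and $\beta<0$, every point of least norm in $\K_{\lambda,\beta}$ is a critical point of $J_{\lambda,\beta}$. At least one such point solves $\Plb$.
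\end{proposition}

\begin{proof}
Suppose that the first assertion fails. Then there are $\lambda_n\to+\infty$, $\beta_n<0$ and points $z_n$ of least norm in $\K_{\lambda_n,\beta_n}$ that are not critical. We pass to the subsequence of Lemma~\ref{lemconc} and take $n$ large.

By \eqref{gap} we have $F(z_n^0)<\kappa<F(z_n^i)$, and the bound $\|z\|_{\lambda_n}^2\leq4M$ excludes no competitor of smaller norm. Hence $z_n$ is a local minimizer of $\|\cdot\|_{\lambda_n}^2$ under the constraints $g_i\leq0$ alone. The matrix $A^n_{ij}=g_i'(z_n)[P_j^2z_n]$ has an invertible limit, so the $g_i'(z_n)$ are linearly independent. Apply Lagrange's rule to the constraints with $g_i(z_n)=0$, and give the others the multiplier $0$. This produces $\theta_i^n\in\bbr$ with
\begin{equation*}
2\langle z_n,\cdot\,\rangle_{\lambda_n}+\sum_i\theta_i^ng_i'(z_n)=0,\qquad\theta_i^ng_i(z_n)=0\quad(1\leq i\leq k).
\end{equation*}
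Differentiating \eqref{sum}, we can rewrite the first relation as
\begin{equation}\label{lagr}
4J_{\lambda_n,\beta_n}'(z_n)=\sum_i(1-\theta_i^n)g_i'(z_n).
\end{equation}
Evaluation at $P_j^2z_n$ gives
\begin{equation}\label{linear}
4g_j(z_n)=\sum_i(1-\theta_i^n)A^n_{ij},\qquad1\leq j\leq k.
\end{equation}
The left side tends to $0$, so $\theta_i^n\to1$. In particular $\theta_i^n\neq0$, and therefore $g_i(z_n)=0$ for all $i$. Now \eqref{linear} gives $\theta_i^n=1$, and \eqref{lagr} shows that $z_n$ is critical, a contradiction.

A point $(u,v)$ of least norm exists by Lemma~\ref{lemcompact}. By \eqref{gi}, $(|u|,|v|)$ is another one, so we may assume that $u,v\geq0$. Both are nonzero by the definition of $\K_{\lambda,\beta}$. Since $u,v\in L^6$, the equations give $\Delta u,\Delta v\in L^2_{loc}$. By $(R)$, $u$ and $v$ are continuous, and then positive.
\end{proof}

\section{Ground state and multi-bump solutions}

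\begin{proof}[\bf Proof of Theorem~\ref{thmG}]
Take the case $(G)$, in which $\chi_1\equiv\chi_2\equiv1$, and put $\Lambda_*=\Lambda_2$. Let
\begin{equation*}
\N_{\lambda,\beta}=\{z=(u,v)\in E\mid u\neq0,\ v\neq0,\ g_1(z)\leq0,\ g_2(z)\leq0\}.
\end{equation*}
Suppose that $z\in\N_{\lambda,\beta}$ and $\|z\|_\lambda^2\leq4M$. Then $\|u\|_{a,\lambda}^2\leq\mu_1\|u\|_4^4$, so $\|u\|_{a,\lambda}^2\geq2\kappa$ by \eqref{kappa}. By \eqref{tail} and \eqref{small},
\begin{equation*}
F(z^1)=\mu_1\int_{\Omega_a}u^4\geq\|u\|_{a,\lambda}^2-\ve_\lambda\|u\|_{a,\lambda}^4\geq\frac56\|u\|_{a,\lambda}^2\geq\kappa,
\end{equation*}
and likewise $F(z^2)\geq\kappa$. Hence $\K_{\lambda,\beta}=\{z\in\N_{\lambda,\beta}\mid\|z\|_\lambda^2\leq4M\}$, and the solution given by Proposition~\ref{prop} has least norm in all of $\N_{\lambda,\beta}$. Every critical point $z$ with two nonzero components lies in $\N_{\lambda,\beta}$ and has energy $\frac14\|z\|_\lambda^2$ by \eqref{sum}. So our solution is a ground state. It also follows that every ground state has least norm in $\N_{\lambda,\beta}$ and belongs to $\K_{\lambda,\beta}$.

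Assertion $(3)$ now follows from Lemma~\ref{lemconc}$(1)$ and \eqref{tail}. The integrals in $(1)$ and $(2)$ are continuous on $\h\times\h$ and take the stated values at every limit in $(3)$. Since the sequences $\lambda_n\to+\infty$ and $\beta_n<0$ are arbitrary, $(1)$ and $(2)$ hold uniformly in $\beta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmM}]
Take the case $(M)$, and let $\Lambda^*$ be the largest value of $\Lambda_2$ over the finitely many pairs $(J_a,J_b)$. Proposition~\ref{prop} provides a solution in $\K_{\lambda,\beta}$. Lemma~\ref{lemconc}$(1)$ and \eqref{tail} give $(3)$, which implies $(1)$ and $(2)$ as in the preceding proof.
\end{proof}

\section{The phenomenon of phase separation}

\begin{proof}[\bf Proof of Theorem~\ref{thmS}]
We work in the case $(G)$ with $\lambda\geq\Lambda_*$ fixed. Let $\beta_n\to-\infty$, and let $z_n=(u_n,v_n)$ be corresponding ground states. By \eqref{gi}, the sets $\K_{\lambda,\beta}$ and $\N_{\lambda,\beta}$ shrink as $\beta$ decreases. The intersection of all the $\N_{\lambda,\beta}$ is
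\begin{equation*}
\mathcal S=\big\{(p,q)\in E\ \big|\ pq=0,\ \ 0<\|p\|_{a,\lambda}^2\leq\mu_1\|p\|_4^4,\ \ 0<\|q\|_{b,\lambda}^2\leq\mu_2\|q\|_4^4\big\}.
\end{equation*}

\medskip
{\bf Step 1.} {\em Convergence.} By Lemma~\ref{lemcompact}, a subsequence of $z_n$ converges weakly to a pair $z=(u,v)$ that lies in every $\K_{\lambda,\beta}$. Thus $z\in\mathcal S$ and $u,v\geq0$. Since $z_n$ has least norm in $\N_{\lambda,\beta_n}\supset\mathcal S$,
\begin{equation*}
\|z\|_\lambda\leq\liminf\|z_n\|_\lambda\leq\limsup\|z_n\|_\lambda\leq\inf_{y\in\mathcal S}\|y\|_\lambda\leq\|z\|_\lambda.
\end{equation*}
So $z_n\to z$ in $E$, which proves $(1)$, and $z$ has least norm in $\mathcal S$. It follows that
\begin{equation}\label{neh}
\|u\|_{a,\lambda}^2=\mu_1\|u\|_4^4,\qquad\|v\|_{b,\lambda}^2=\mu_2\|v\|_4^4,
\end{equation}
for otherwise one component could be scaled down within $\mathcal S$. By \eqref{sum} and \eqref{neh}, $2|\beta_n|\int u_n^2v_n^2=F(z_n)-\|z_n\|_\lambda^2\to0$. As the sequence $\beta_n$ was arbitrary, the first assertion of the theorem follows.

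\medskip
{\bf Step 2.} {\em The function $w=u-v$ solves $-\Delta w=f(x,w)$ in $\bbr^3$, where}
\begin{equation*}
f(x,r)=\begin{cases}\mu_1r^3-(\lambda a(x)+a_0(x))r,&r\geq0,\\ \mu_2r^3-(\lambda b(x)+b_0(x))r,&r\leq0.\end{cases}
\end{equation*}
If not, there is $\varphi\in C_c^\infty(\bbr^3)$ with $\int\nabla w\cdot\nabla\varphi-f(x,w)\varphi<0$. For $s,t>0$ and $\tau\in\bbr$ put
\begin{equation*}
W=su-tv+\tau\varphi,\qquad y=(W^+,W^-),\qquad\Phi(s,t,\tau)=J_{\lambda,0}(y).
\end{equation*}
The pair $y\in E$ depends continuously on $(s,t,\tau)$ and equals $(su,tv)$ at $\tau=0$. Since $\Phi=\frac12\int|\nabla W|^2-\int\!\int_0^Wf(x,r)\,dr\,dx$, the derivative
\begin{equation*}
\partial_\tau\Phi=\int\nabla W\cdot\nabla\varphi-f(x,W)\varphi
\end{equation*}
exists and is continuous. Choose $\delta\in(0,1)$ such that it is negative for $(s,t)\in D=[1-\delta,1+\delta]^2$ and $0\leq\tau\leq\delta$. Consider on $D$ the functions
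\begin{equation*}
h_1=\|W^+\|_{a,\lambda}^2-\mu_1\|W^+\|_4^4,\qquad h_2=\|W^-\|_{b,\lambda}^2-\mu_2\|W^-\|_4^4.
\end{equation*}
At $\tau=0$ they equal $(s^2-s^4)\|u\|_{a,\lambda}^2$ and $(t^2-t^4)\|v\|_{b,\lambda}^2$. So we can fix a small $\tau\in(0,\delta]$ for which $W^\pm\neq0$ throughout $D$, $h_1$ has opposite signs on the sides $s=1\pm\delta$, and $h_2$ has opposite signs on the sides $t=1\pm\delta$. Under these sign conditions the Poincar\'e-Miranda theorem gives $(s,t)\in D$ with $h_1=h_2=0$. At this point $y\in\mathcal S$, and
\begin{align*}
\tfrac14\|y\|_\lambda^2&=\Phi(s,t,\tau)<\Phi(s,t,0)\\
&=\Big(\frac{s^2}2-\frac{s^4}4\Big)\|u\|_{a,\lambda}^2+\Big(\frac{t^2}2-\frac{t^4}4\Big)\|v\|_{b,\lambda}^2\leq\tfrac14\|z\|_\lambda^2.
\end{align*}
This contradicts Step~1.

\medskip
{\bf Step 3.} {\em The sets $U$ and $V$.} Since $f(x,w)\in L^2_{loc}$, $w$ is continuous by $(R)$. Then $f(x,w)$ is a locally bounded multiple of $w$, so the rest of $(R)$ applies and $w\in C^1$. As $u=w^+$ and $v=w^-$, this proves $(2)$. The open sets $U$ and $V$ are disjoint, so $U\subset\bbr^3\setminus\overline V$. Conversely, $w\geq0$ near each point outside $\overline V$, and hence $w>0$ there by $(R)$. Thus $U=\bbr^3\setminus\overline V$.

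Let $U'$ be a component of $U$ and let $p=u1_{U'}$. Take $\eta\in C_c^\infty(\bbr^3)$ equal to $1$ near the origin. The Lipschitz functions $p_j=\eta(\cdot/j)(u-1/j)^+1_{U'}$ have compact support in $U'$ and converge to $p$ in $E_a$ by dominated convergence. So $p\in H_0^1(U')$. Testing the equation of Step~2 with $p_j$ gives, in the limit, $\|p\|_{a,\lambda}^2=\mu_1\|p\|_4^4$. Hence $(p,v)\in\mathcal S$, and the minimality of $z$ together with \eqref{neh} yields $\int_{U'}u^4\geq\int_Uu^4$. Therefore $U=U'$ is connected and $u\in H_0^1(U)$.

By Step~2, $u$ solves \eqref{limu}. Any nonzero solution $\tilde u$ of \eqref{limu} with finite energy satisfies $\|\tilde u\|_{a,\lambda}^2=\mu_1\|\tilde u\|_4^4$, so $(\tilde u,v)\in\mathcal S$. Its energy $\frac14\|\tilde u\|_{a,\lambda}^2$ is therefore at least $\frac14\|u\|_{a,\lambda}^2$, the energy of $u$. The same arguments apply to $v$ and $V$. This proves $(3)$ and $(4)$.
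\end{proof}

\begin{remark}\label{rembeta}
There is no sequence $\beta_n\to-\infty$ along which $\beta_n^2\int u_n^2v_n^2\to0$. Indeed, we would then have $\|\beta_nu_nv_n^2\|_1\leq\|\beta_nu_nv_n\|_2\|v_n\|_2\to0$. The limit $u$ would solve $-\Delta u+(\lambda a+a_0)u=\mu_1u^3$ in all of $\bbr^3$, and would be positive everywhere by $(R)$. This is impossible, since $uv=0$ and $v\neq0$.
\end{remark}

\begin{remark}
Because $\Lambda^*$ does not depend on $\beta$, the multi-bump solutions also segregate. Fix $\lambda\geq\Lambda^*$ and let $z_n$ be the solutions of Theorem~\ref{thmM} for $\beta_n\to-\infty$. As in Step~1, a subsequence has a weak limit $z=(u,v)$ in $\bigcap_{\beta<0}\K_{\lambda,\beta}$. Then $\|z_n\|_\lambda\leq\|z\|_\lambda$, so the convergence is strong. We have $uv=0$ by \eqref{sum}, and every bump survives, since $F(z^i)\geq\kappa$ for $1\leq i\leq k$.
\end{remark}

\end{document}
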